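\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Superintegrability and higher order constants by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalnins, Miller and Pogosyan proved that the classical Tremblay--Turbiner--Winternitz system, and a second family of planar systems, are superintegrable whenever the parameter $k$ is rational. We give a simpler proof. After a change of time, a function of the radius and a function of the angle both oscillate harmonically, and the extra constant of the motion is the mean value of a monomial in these two functions. A mean value is conserved automatically. That it gives an independent constant, polynomial in the momenta, can be seen without evaluating it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In 2009 Tremblay, Turbiner and Winternitz \cite{TTW1} introduced a family of planar systems with classical Hamiltonian
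\begin{equation}\label{H}
H=p_r^2+ar^2+\frac{L}{r^2},\qquad
L=p_\theta^2+\frac{b}{\cos^2k\theta}+\frac{c}{\sin^2k\theta}.
\end{equation}
The function $L$ is a second order constant of the motion for every $k$, and the bounded orbits close when $k$ is rational \cite{TTW2}. Kalnins, Miller and Pogosyan \cite{KMP} proved superintegrability for rational $k$, both for (\ref{H}) and for the potential
\begin{equation}\label{W}
W=a\,\frac{(x+iy)^{k-1}}{(x-iy)^{k+1}}.
\end{equation}
We will prove their theorem in the following form.

\emph{Let $k=m/n$, with $m,n$ coprime positive integers, and let $a,b,c$ be any real or complex numbers. Then (\ref{H}) has two constants of the motion that are polynomial in the momenta, of orders $2(m+n)$ and $2(m+n)-1$, and each of them forms a functionally independent triple with $H$ and $L$. The same holds for the potential (\ref{W}) and its separation constant $L$, with orders $m+n$ and $m+n-1$.}

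Negative $k$ reduces to positive $k$ by $\theta\to-\theta$.

The proof in \cite{KMP} solves two partial differential equations in terms of inverse hyperbolic functions and then applies addition formulas. Later proofs, for one family or the other, use recurrence relations \cite{KKM} or extended Hamiltonians \cite{CDR}. The simplest one known to us, and the closest to ours, is that of Gonera \cite{Gonera} and Ra\~nada \cite{Ranada}. They find two complex ladder functions, from action-angle variables or from an ansatz, check with Hamilton's equations that the two phases turn at proportional rates, and form a product of powers, from which polynomials are then extracted.

We do without ladder functions. Our constant for (\ref{H}) is $L^{m+n}$ times the mean value of $\cos^{2n}(k\theta)/r^{2m}$ along the orbit, taken with respect to $dt/r^2$. The only calculation needed is to rewrite (\ref{H}) in the variables $1/r^2$ and $\cos^2k\theta$.

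The ingredients are known. Linearizing the radial motion by a change of time is the device of Binet's equation. The quadratic polynomials in (\ref{quad}) below lie behind the quadratures of \cite{TTW2,KMP} and the addition theorems of \cite{Tsiganov}. Functions of position that oscillate harmonically are the sinusoidal coordinates of \cite{NS,OS1}. Averaging over a periodic flow is classical \cite{Moser}, and for Calogero systems conserved quantities appear in \cite{OS2} as the constant parts of such oscillations. The test for independence, a nonzero bracket with $L$, is the one used in \cite{KMP}. As far as we know, the use of a mean value to prove the theorem above is new.

For each potential we show one example and then give the general proof. The proofs do not depend on the examples or on any result from the literature.

\section{The Tremblay--Turbiner--Winternitz potential}\label{sec2}

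We work in the sector $r>0$, $0<\theta<\pi/(2k)$. All functions are analytic, so identities need only be proved at generic points. For nonreal parameters, flows are understood as local complex flows.

The case $k=2$ shows the mechanism. Let a prime denote $\frac14r^2\,d/dt$. In this new time $u=1/r^2$ and $v=\cos^22\theta$ turn out to be sinusoids, with frequencies $\sqrt L$ and $2\sqrt L$. Thus $u^2$ and $v$ share a frequency, and the mean value $\langle u^2v\rangle$ records their relative phase. Explicitly,
\[
16L^3\langle u^2v\rangle=(L+b-c)(3H^2-4aL)-(u''^2-Lu'^2)v''-4Lu'u''v',
\]
which is a constant of the motion of order six.

We turn to the proof for $k=m/n$. Let a prime denote $d/d\tau=\frac n4r^2\,d/dt$, and put
\[
u=\frac1{r^2},\qquad v=\cos^2k\theta,\qquad G=L+b-c.
\]
From $\dot r=2p_r$ and $\dot\theta=2p_\theta/r^2$ we have $u'=-np_r/r$ and $v'=-mp_\theta\sin k\theta\cos k\theta$. Squaring, and taking $p_r^2$ and $p_\theta^2$ from (\ref{H}), we get
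\begin{equation}\label{quad}
u'^2=n^2(-Lu^2+Hu-a),\qquad v'^2=m^2(-Lv^2+Gv-b).
\end{equation}
Since $H$, $L$ and $G$ are conserved, differentiation gives the harmonic oscillator equations $u''=n^2(\frac12H-Lu)$ and $v''=m^2(\frac12G-Lv)$. Put $\lambda=\sqrt L\ne0$ and $s=\lambda\tau$. Along the trajectory from a given initial point, $u$ and $v$ therefore take the values $U(s)$ and $V(s)$, where
\begin{equation}\label{UV}
\begin{aligned}
L\,U(s)&=\tfrac12H+(Lu-\tfrac12H)\cos ns+\tfrac{1}{n}\lambda u'\sin ns,\\
L\,V(s)&=\tfrac12G+(Lv-\tfrac12G)\cos ms+\tfrac{1}{m}\lambda v'\sin ms,
\end{aligned}
\end{equation}
and the coefficients are evaluated at the initial point. These formulas define $U$ and $V$ for all $s$, whether or not the orbit is bounded. We set
\begin{equation}\label{C}
C(\sigma)=\frac1{2\pi}\int_{-\pi}^{\pi}U(s)^m\,V(s+\sigma)^n\,ds,\qquad
K_1=L^{m+n}C(0),\qquad K_2=\frac{L^{m+n}}{\lambda}\,C_\sigma(0),
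\end{equation}
where $C_\sigma=dC/d\sigma$.

\emph{$K_1$ and $K_2$ are conserved.} Moving the initial point along its trajectory translates $s$ by the same amount in $U$ and in $V$. This does not change the mean value of a trigonometric polynomial, so it does not change $C$.

\emph{They are polynomial in the momenta.} The right sides of (\ref{UV}) are polynomials of degree two in $\lambda,p_r,p_\theta$, unchanged by $(\lambda,s)\to(-\lambda,-s)$. Hence $L^{m+n}C(\sigma)$ is a polynomial of degree at most $2(m+n)$ in $\lambda,p_r,p_\theta$, unchanged by $(\lambda,\sigma)\to(-\lambda,-\sigma)$. At $\sigma=0$ it is even in $\lambda$ and its $\sigma$-derivative is odd. So $K_1$ and $K_2$ are polynomials in the momenta and $\lambda^2=L$, of orders at most $2(m+n)$ and $2(m+n)-1$.

\emph{Each is independent of $H$ and $L$.} The flow of the Hamiltonian $nL/4$ fixes $r,p_r,L$, and hence fixes $U$. It moves $\theta,p_\theta$ just as the flow of $H$ does in the time $\tau$, and hence translates the argument of $V$. Along this flow, then, $K_1$ and $K_2$ vary as nonzero multiples of $C(\sigma)$ and $C_\sigma(\sigma)$.

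Start from a point where $p_r=0$ and $p_\theta$ is large. There $u'=0$, while $L$, $v'$ and $u''=\frac12n^2(ar^2-L/r^2)$ are nonzero. So $U=A+B\cos ns$ with $B\neq0$, and $V$ is not constant. It follows that $U^m$ contains both of its extreme harmonics $e^{\pm imns}$, and $V^n$ contains at least one of them. Then $C(\sigma)$ contains $e^{imn\sigma}$ or $e^{-imn\sigma}$, so neither $C$ nor $C_\sigma$ is constant. Thus $\{K_j,L\}\not\equiv0$ for $j=1,2$. Since $\{H,L\}=\{L,L\}=0$, and $dH,dL$ are independent wherever $p_rp_\theta\ne0$, the functions $H,L,K_j$ are functionally independent.

The bounds on the orders are attained. Indeed, the terms of those orders are the constants $K_1,K_2$ for $a=b=c=0$, and we have just shown that these are nonzero. This completes the proof for (\ref{H}).

We add three remarks, none of which is needed above. First, $K_1$ can be found by differentiation alone. The operator $d^2/d\tau^2+j^2L$ annihilates the harmonics $e^{\pm ijs}$, so
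\[
\prod_{j=1}^{2mn}\Bigl(\frac{d^2}{d\tau^2}+j^2L\Bigr)\,\frac{\cos^{2n}k\theta}{r^{2m}}
=\bigl((2mn)!\bigr)^2L^{2mn}\,C(0).
\]
The left side is visibly polynomial in the momenta and the right side is conserved. If the orders are of no interest, this identity can replace the parity argument.

Second, the reduction of order noted by Gonera \cite{Gonera} carries over. Write $L=\lambda^2$ in (\ref{UV}) and keep $H$ as a symbol. At $\lambda=0$ the right sides become $\frac12H(1-\cos ns)$ and $\frac12(b-c)(1-\cos ms)$. Hence $K_1=\kappa(b-c)^nH^m+LK_0$, where $\kappa$ is a number and $K_0$ is an independent polynomial constant of order $2(m+n-1)$.

Third, the ladder functions of \cite{Gonera,Ranada} are multiples of the coefficients of $e^{\pm ins}$ and $e^{\pm ims}$ in (\ref{UV}). The only harmonics common to $U^m$ and $V^n$ are $1$ and $e^{\pm imns}$. So evaluating (\ref{C}) returns the known constants, up to normalization and an additive function of $H$ and $L$.

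\section{The second potential}\label{sec3}

In polar coordinates the potential (\ref{W}) gives
\[
H=p_r^2+\frac{L}{r^2},\qquad L=p_\theta^2+ae^{2ik\theta}.
\]
The functions to be averaged are now $u=1/r$ and $v=e^{-ik\theta}$. For $k=3$, the case worked out in \cite{KMP}, the mean value with respect to $dt/r^2$ gives the fourth order constant
\[
8L^2\langle u^3v\rangle=e^{-3i\theta}\Bigl[\frac{L^2}{r^3}-\frac{3Lp_r^2}{r}
-ip_\theta p_r\Bigl(p_r^2-\frac{3L}{r^2}\Bigr)\Bigr].
\]

For general $k=m/n$ let the prime denote $d/d\tau=\frac n2r^2\,d/dt$. Then $u'=-np_r$ and $v'=-imp_\theta v$, so
\[
u'^2=n^2(H-Lu^2),\qquad v'^2=m^2(a-Lv^2).
\]
Differentiation gives $u''=-n^2Lu$ and $v''=-m^2Lv$. With $\lambda=\sqrt L$ and $s=\lambda\tau$, the formulas that replace (\ref{UV}) are
\begin{equation}\label{UV2}
\lambda U(s)=\lambda u\cos ns-p_r\sin ns,\qquad
\lambda V(s)=v\,(\lambda\cos ms-ip_\theta\sin ms).
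\end{equation}
Define $C(\sigma)$ by (\ref{C}). It is conserved for the same reason as before.

The right sides of (\ref{UV2}) are linear in $\lambda,p_r,p_\theta$ and change sign under $(\lambda,s)\to(-\lambda,-s)$. Hence $\lambda^{m+n}C(0)$ and $\lambda^{m+n}C_\sigma(0)$ are polynomials of degree at most $m+n$ in $\lambda,p_r,p_\theta$, one even in $\lambda$ and the other odd. The even one, and the odd one divided by $\lambda$, are polynomial constants of the motion of orders at most $m+n$ and $m+n-1$.

At a point with $p_r=0$ and $L\ne0$ we have $U=u\cos ns$ with $u\ne0$, and $V$ is not constant. So the independence argument of Section \ref{sec2} applies, with the flow of $nL/2$. It includes the case $a=0$, which supplies the leading terms, so the orders are exact. This completes the proof of the theorem.

\section{Conclusion}\label{sec4}

We have proved that the systems (\ref{H}) and (\ref{W}) are superintegrable for all nonzero rational $k$ and all values of the parameters, with constants of the same orders as in \cite{KMP}. The constants are the known ones, and the saving is in the argument. No auxiliary functions have to be found and verified, the equations for $\dot p_r$ and $\dot p_\theta$ are never written down, and conservation requires no calculation. For both families the proof rests on one fact: $u'^2$ and $v'^2$ are quadratic in $u$ and $v$, with leading coefficients $-n^2L$ and $-m^2L$. We have not treated the quantum systems, whose superintegrability was established in \cite{KKM}.

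\end{document}
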